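\documentclass[abstract,headings=normal,DIV=12]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ell}{\mathcal{L}}
\newcommand{\ELL}{\mathfrak{L}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title{On the classification of three-dimensional\\ pluri-Lagrangian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the autonomous discrete 3-forms on the octahedra of the root lattice $Q(A_N)$ whose corner equations are consistent. Apart from a degenerate class with corner equations of degree at most two, each of them describes the discrete KP equation over a two-dimensional commutative algebra. No symmetry and no ansatz for the Lagrangian are assumed. We also construct a consistent 3-form for the discrete Darboux system on the cubic lattice $\Z^N$.
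\end{abstract}

\section{Introduction}\label{sec:intro}

A pluri-Lagrangian problem, a notion which goes back to Lobb and Nijhoff~\cite{LN}, asks for fields that are critical for the action of a discrete $d$-form on every $d$-dimensional surface in a lattice. Its Euler-Lagrange equations are generated by an overdetermined system of \emph{corner equations} on each $(d+1)$-cell. Boll, Petrera and Suris~\cite{BPS1} proposed to take the consistency of this system, i.e., its having the minimal possible rank, as the definition of integrability of discrete variational systems. For $d=2$, the Lagrangians of integrable quad-equations have this property.

For $d=3$, the same authors~\cite{BPS2} examined the 3-form which Lobb, Nijhoff and Quispel~\cite{LNQ} had attached to the discrete KP (dKP) equation
\begin{equation}\label{eq:dKP}
\tau_{ij}\tau_{k\ell}-\tau_{ik}\tau_{j\ell}+\tau_{i\ell}\tau_{jk}=0,\qquad i<j<k<\ell.
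\end{equation}
They found that its corner equations are \emph{not} consistent, and left open how variational and hyperbolic systems are related in general. Later, Nijhoff~\cite{N2} gave a 3-form for the lattice potential KP equation. In~\cite{N1} he had suggested that the discrete Darboux system should possess a 3-form, too. Xue, Ferapontov and Pavlov~\cite{XFP} obtained a Lagrangian for the latter system on $\Z^3$; see also~\cite{BMS} for circular lattices. To our knowledge, no nonlinear 3-form has been shown to be consistent, and there is no variational counterpart of the classification of octahedron-type equations by Adler, Bobenko and Suris~\cite{ABS}. The present paper addresses both points:
\begin{itemize}
\item We construct a family of consistent 3-forms on $Q(A_N)$. For its generic member, the solutions are $u=\alpha\log\tau+\beta\log\sigma$, where $\tau$ and $\sigma$ are two independent solutions of dKP.
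\item We prove that this family contains all autonomous consistent 3-forms, apart from a degenerate class. This is the main result. No hyperbolic equation is assumed in advance: the dKP equation comes out of the consistency of the Euler-Lagrange equations.
\item On $\Z^N$, we construct a consistent 3-form whose corner equations describe the $\tau$-function of the discrete Darboux system.
\end{itemize}

As in~\cite{ABS}, our considerations are local and analytic. Let $N\geq4$ and fix a \emph{reference field} $x^0:Q(A_N)\to\C$. A \emph{3-form} assigns to every oriented octahedron $o$ a germ $\Ell(o)$ at $x^0$ of a holomorphic function of the six fields on $o$, with $\Ell(-o)=-\Ell(o)$. Following~\cite{BPS2}, we let it vanish on tetrahedra. Fields are always taken close to $x^0$. For a 4-ambo-simplex, let $S$ be the sum of $\Ell$ over its five octahedral facets. The ten corner equations are $\pd S/\pd x_a=0$, where $a$ runs over the vertices. The Euler-Lagrange equations on arbitrary 3-manifolds are sums of corner equations~\cite{BPS2}, and we will work with the latter only.

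\begin{defi}[Consistent 3-form]\label{def:cons}
For a diagonal $A=\{a,a'\}$ of an octahedron, set
\[
w_A:=\frac{\pd^2\Ell}{\pd x_a\pd x_{a'}}.
\]
The 3-form $\Ell$ is \emph{consistent} if no $w_A$ vanishes at $x^0$ and, on every 4-ambo-simplex, all ten corner equations define one and the same germ of a hypersurface $H$ through $x^0$.
\end{defi}

This is the rank one condition of~\cite{BPS2}. The requirement $w_A\neq0$ ensures that the corner equations involve all ten fields.

\begin{defi}[Equivalent, autonomous and degenerate 3-forms]\label{def:types}\
\begin{itemize}
\item Two 3-forms are \emph{equivalent} if, after point transformations $x(n)\mapsto f_n(x(n))$, they differ by a 3-form whose corner equations vanish identically.
\item A 3-form is \emph{autonomous} if the triples $(w_A,w_B,w_C)$ on any two parallel octahedra are analytic continuations of each other. This is the case if $\Ell$ is given by a possibly multivalued function which does not depend on $n$. It may depend on the lattice directions in any way.
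\item A consistent 3-form is \emph{degenerate} if, after point transformations, every $H$ is given by a polynomial of degree at most two and, on every octahedron, $w_A,w_B,w_C$ are constant multiples of $P^{-1/2}$ for a polynomial $P$ of degree at most one.
\end{itemize}
\end{defi}

For instance, consistent quadratic 3-forms, whose corner equations are linear, are degenerate. For $\delta\in\C$, consider the algebra $\Rr_\delta:=\C[\eps]/(\eps^2-\delta)$. Our results read as follows.

\begin{theo}\label{th:exist}
Let $\gamma\in\Rr_\delta$, and let $\tau^0$ be a generic $\Rr_\delta$-valued solution of dKP. Substitute $\tau=\tau^0\exp(\gamma(v+\eps u))$ into~\eqref{eq:dKP} and cancel the factor $\gamma$ (see equation~\eqref{eq:model} below). There is a consistent 3-form $\Ell_{\delta,\gamma}$ for the field $u$ such that $u$ solves all corner equations if and only if it can be completed to a solution $(u,v)$ of this equation. This 3-form is closed on solutions.
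\end{theo}

\begin{theo}\label{th:class}
Let $\Ell$ be an autonomous consistent 3-form on $Q(A_N)$, $N\geq4$, which is not degenerate. Then there are $\delta\in\C$, $\gamma\in\Rr_\delta$ and holomorphic germs $\xi_n\not\equiv0$ of one variable such that the substitution $u(n)=\int dx/\xi_n(x)$ makes $\Ell$ equivalent to $\Ell_{\delta,\gamma}$, for a suitable $\tau^0$.

More precisely, if no $\xi_n$ vanishes at $x^0(n)$, the equivalence holds on the whole lattice. In any case it holds on every 4-ambo-simplex, near every point of $H$ at which the $\xi_n$ do not vanish.
\end{theo}

We do not list the members of the degenerate class. On a 4D~cube, the minimal rank of the corner equations is two~\cite{BPS2}, and we will prove the following statement.

\begin{theo}\label{th:darboux}
Near every generic solution of the discrete Darboux system on $\Z^N$, there is a 3-form for its $\tau$-function $x$ whose sixteen corner equations on a 4D~cube have rank two. They are satisfied if and only if the ratios $x_I/x$, $I\subset\{1,2,3,4\}$, are the principal minors of a $4\times4$ matrix close to the reference one. This 3-form is closed on solutions.
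\end{theo}

Section~\ref{sec:root} collects general properties of consistent 3-forms. Theorem~\ref{th:exist} is proved in Section~\ref{sec:model}, Theorem~\ref{th:class} in Sections~\ref{sec:gauge} and~\ref{sec:class}, and Theorem~\ref{th:darboux} in Section~\ref{sec:cubic}. Two auxiliary statements are proved in the appendices.

\section{The root lattice \texorpdfstring{$Q(A_N)$}{Q(A\_N)}}\label{sec:root}

We have $Q(A_N)=\{n\in\Z^{N+1}:n_0+\dots+n_N=0\}$, and lower indices denote shifts by unit vectors. The octahedron $[ijk\ell]$ has the diagonals
\[
A=\{x_{ij},x_{k\ell}\},\qquad B=\{x_{ik},x_{j\ell}\},\qquad C=\{x_{i\ell},x_{jk}\}.
\]
We also write $A=\{a,a'\}$, $B=\{b,b'\}$, $C=\{c,c'\}$ and $\pd_a=\pd/\pd x_a$. A transposition of indices reverses both the orientation and the cyclic order of the diagonals. Every formula on an octahedron is meant together with its images under cyclic permutations of $A,B,C$.

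From now on, a \emph{cell} is a 4-ambo-simplex. We number its directions by $1,\dots,5$. A black cell has the vertices $x_{ij}$ and the octahedral facets $o_m=(-1)^{m+1}[ijk\ell]$, where $i<j<k<\ell$ are the indices different from $m$. A white cell has the vertices $x_{k\ell m}$, and its octahedral facets are the same ones shifted by $e_m$. Tetrahedral facets will play no role.

We label the vertex $x_{k\ell m}$ of a white cell by the complementary pair $ij$. On each facet, this gives every vertex the label of the opposite one. The diagonals are preserved, so cells of both colors can be treated at once. However, a \emph{triangle} $\{ij,ik,jk\}$ of an octahedron, seen from a cell of one color, is a \emph{star} $\{i\ell,j\ell,k\ell\}$ when seen from a cell of the other color.

Up to an even permutation of indices, every vertex of a cell is $x_{45}$. It lies in the three facets
\begin{equation}\label{eq:three}
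[ij45],\qquad ij=12,\,23,\,31,\qquad\text{with}\quad A=\{ij,45\},\quad B=\{i4,j5\},\quad C=\{i5,j4\}.
\end{equation}

An octahedron through a vertex $n$ is given by its opposite vertex $n-e_i-e_j+e_k+e_\ell$. Replacing one of these four indices by a fifth one, we get an octahedron which lies in a common cell with the first. Hence any two octahedra through $n$ are connected by a chain of cells through $n$. In particular, any two cells are connected via common octahedra.

In the next three lemmas, $\Ell$ is consistent and a cell is fixed.

\begin{lemma}\label{lem:hess}
The hypersurface $H$ is smooth and $S$ is constant on it. On $H$ we have $\pd_a\pd_bS=F_aF_b$ for all vertices $a,b$, where $(F_a)$ is a conormal of $H$ with non-vanishing components. In particular, any nine fields are coordinates on $H$.
\end{lemma}

\begin{proof}
Each $\pd_aS$ vanishes on $H$ and has a non-zero differential, since $\pd_a\pd_{a'}S=w_A$. So the Hessian is a symmetric matrix whose rows are non-zero multiples of a conormal.
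\end{proof}

Two facets contain together only nine vertices. Therefore, \emph{if a function on one facet coincides on $H$ with a function on another facet, then both depend only on the common vertices}.

\begin{lemma}\label{lem:unique}
(a) If a germ $E$ vanishes on $H$ to second order and $\pd_a\pd_{a'}E\equiv0$ for some diagonal, then $E\equiv0$.

(b) If two consistent 3-forms have the same reference field and the same functions $w_A$, then their actions $S$ differ by a constant.
\end{lemma}

\begin{proof}
(a) If $E$ vanishes on $H$ to the exact order $k\geq2$, then $\pd_a\pd_{a'}E$ vanishes to the exact order $k-2$, because $F_aF_{a'}\neq0$.

(b) On $H$ we have $F_{12}/F_{13}=w_{\{12,45\}}/w_{\{13,45\}}$, and similarly for all pairs with a common index. Thus both hypersurfaces solve the same total differential equation and pass through $x^0$. They coincide, and (a) applies.
\end{proof}

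The next lemma is a variant of the argument which yields the tripodal forms in~\cite{ABS}.

\begin{lemma}\label{lem:three}
Let $\varphi_{12},\varphi_{23},\varphi_{31}$ be vector-valued germs on the facets~\eqref{eq:three} whose sum vanishes on $H$. Then there is a germ $\kappa$ depending only on $x_{45}$ such that, identically,
\[
\pd_{ij}\varphi_{ij}=\kappa\,w_{\{ij,45\}},\qquad \varphi_{12}+\varphi_{23}+\varphi_{31}=\kappa\,\pd_{45}S.
\]
\end{lemma}

\begin{proof}
Since $w_{\{ij,45\}}\neq0$, we can use $\theta_{ij}:=\pd_{45}\Ell([ij45])$ as a coordinate in place of $x_{ij}$. Then $H$ is given by $\theta_{12}+\theta_{23}+\theta_{31}=0$. Differentiation along $H$ shows that the three functions $\pd\varphi_{ij}/\pd\theta_{ij}$ coincide on $H$. So they equal a function $\kappa$ of the only common vertex $x_{45}$. Finally, $\sum\varphi_{ij}-\kappa\sum\theta_{ij}$ does not depend on the $\theta_{ij}$ and vanishes on $H$.
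\end{proof}

The following statement will be proved in Appendix~\ref{sec:potential}.

\begin{lemma}\label{lem:pot}
Assign to the diagonals of every octahedron elements $V_A,V_B,V_C$ of an abelian group, defined up to a common summand. Call a function $v$ on the vertices a potential if $V_A=v_a+v_{a'}$, $V_B=v_b+v_{b'}$, $V_C=v_c+v_{c'}$ up to a common summand. If a potential exists on every cell, then a potential exists on the whole lattice.
\end{lemma}

\section{The dKP equation over a two-dimensional algebra}\label{sec:model}

Write $\Rr=\Rr_\delta$ and $\Im(v+\eps u)=u$. For a solution $\tau$ of~\eqref{eq:dKP} with invertible values in $\Rr$, denote the three terms of the equation, signs included, by $z_A,z_B,z_C$. Thus
\begin{equation}\label{eq:z}
z_A+z_B+z_C=0,\qquad\text{and we set}\quad y_A:=z_B/z_C.
\end{equation}
The solution is \emph{generic} if $\Im y_A\neq0$ for all diagonals. Fix a generic solution $\tau^0$. For a field $W=v+\eps u$, put $W_A=V_A+\eps U_A:=W_a+W_{a'}$. The equation in Theorem~\ref{th:exist} is
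\begin{equation}\label{eq:model}
z_A^0e_\gamma(W_A)+z_B^0e_\gamma(W_B)+z_C^0e_\gamma(W_C)=0,\qquad e_\gamma(t):=\sum_{k\geq1}\frac{\gamma^{k-1}t^k}{k!}.
\end{equation}
Since $e_\gamma(t+s)=e^{\gamma s}e_\gamma(t)+e_\gamma(s)$, it constrains only the differences $W_A-W_B$, $W_C-W_A$, which we take close to zero. The triple $z_A=z_A^0e^{\gamma W_A}$ satisfies~\eqref{eq:z}, and the differential of~\eqref{eq:model} is
\begin{equation}\label{eq:diff}
d(W_C-W_A)=y_A\,d(W_A-W_B).
\end{equation}
The map $p\mapsto(\Im p,\Im(y_A^0p))$ from $\Rr$ to $\C^2$ is invertible because $\Im y_A^0\neq0$. Hence~\eqref{eq:model} determines the differences of $V_A,V_B,V_C$ as holomorphic functions of the differences of $U_A,U_B,U_C$.

By~\eqref{eq:diff} and the commutativity of $\Rr$, we have $d(W_A-W_B)\wedge d(W_C-W_A)=0$. The $\eps$-component of this identity is $\sum_{\rm cyc}d(V_B-V_C)\wedge dU_A=0$. We can therefore define the 3-form, with the reference field $u=0$, by
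\begin{equation}\label{eq:L}
\Ell_{\delta,\gamma}:=f(U_A,U_B,U_C),\qquad df=\sum_{\rm cyc}(V_B-V_C)\,dU_A,\qquad f(0)=0.
\end{equation}
It changes sign with the orientation. Evaluating~\eqref{eq:diff} on $\pd_C:=\pd/\pd U_C$, we find $f_{BC}+\eps=y_Af_{CC}$. Moreover, $y_A=y_A^0e^{\gamma(W_B-W_C)}$. Since $w_A=f_{AA}$, it follows that
\begin{equation}\label{eq:ode}
w_C=\frac1{\Im y_A},\qquad \pd_A\log y_A=\gamma\,w_A.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
By~\eqref{eq:ode}, no $w_A$ vanishes. Fix a cell. If $W$ solves~\eqref{eq:model} on all five facets, then
\[
\pd_{45}S=\sum_{ij=12,23,31}\bigl((v_{i4}-v_{i5})-(v_{j4}-v_{j5})\bigr)=0,
\]
and the same holds at the other nine vertices.

Conversely, let $u$ solve one corner equation, say $\theta_{12}+\theta_{23}+\theta_{31}=0$, where $\theta_{ij}$ is the function $V_B-V_C$ on $[ij45]$. Put $v_{45}=v_{i5}=0$ for $i\leq3$. Choose small $v_{i4}$ with $v_{i4}-v_{j4}=\theta_{ij}$, and choose $v_{ij}$ so that $V_A-V_B$ takes the required value on $[ij45]$. Then~\eqref{eq:model} holds on the facets $o_1,o_2,o_3$.

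The left-hand sides $Q_m$ of the five dKP equations are, with suitable signs, the Pfaffians of the skew-symmetric matrix $(\tau_{ij})$. They satisfy $\sum_m\tau_{im}Q_m=0$. Substitute $\tau=\tau^0e^{\gamma W}$ into this identity, regarding $\gamma$ as an indeterminate, and cancel $\gamma$. The cases $i=5$ and $i=4$ show that~\eqref{eq:model} holds on $o_4$ and $o_5$ as well. So one corner equation implies all ten, and $\Ell_{\delta,\gamma}$ is consistent.

If $u$ solves the corner equations on all cells, Lemma~\ref{lem:pot} provides $v$ on the whole lattice. Finally, $S$ is constant on $H$ and vanishes at $u=0$. This is the closure relation.
\end{proof}

For invertible $\gamma$, a shift of the fields gives $u=\Im(\gamma^{-1}\log\tau)$. Then $\tau^0$ only selects the branches, and the 3-form is autonomous. The algebra $\Rr$ is isomorphic to $\C\oplus\C$ for $\delta\neq0$, and it is the algebra of dual numbers for $\delta=0$. Accordingly, the solutions of the corner equations are as follows.
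\begin{itemize}
\item For $\delta\neq0$ and invertible $\gamma$, we have $u=\alpha\log\tau+\beta\log\sigma$ with constants $\alpha,\beta\neq0$ and two scalar solutions $\tau,\sigma$ of dKP. For $\alpha=\beta=1$, the field $x=e^u=\tau\sigma$ satisfies $\det(x_{ij})_{i,j=1}^5=0$ on each cell, where $x_{ii}=0$.
\item For $\delta\neq0$ and a zero divisor $\gamma\neq0$, we have $u=\alpha\log\tau+\sigma'/\sigma$. Here $\sigma$ is a fixed solution, and $\sigma'$ solves dKP linearized at $\sigma$.
\item For $\delta=0$ and invertible $\gamma$, we have $u=\alpha\log\tau+\tau'/\tau$, where $\tau'$ solves dKP linearized at $\tau$. For $\gamma=1$ we get $\alpha=0$ and, up to linear terms, $f=-\sum_{\rm cyc}(U_B-U_C)\log(U_B-U_C)$.
\item In the remaining case $\gamma^2=0$, equation~\eqref{eq:model} is a polynomial of degree at most two in $W$.
\end{itemize}

The case $\delta=-1$, $\gamma=-\eps$ has a real form, with $u=\log|\tau|$ for a complex solution $\tau$. Up to sign and linear terms, the derivatives of $f$ are then the angles of the triangle with the sides $e^{U_A},e^{U_B},e^{U_C}$. So $f$ is the function, built from Lobachevsky's function, which Bobenko, Pinkall and Springborn~\cite{BPSp} attach to an ideal hyperbolic tetrahedron. For $\delta\neq0$, formula~\eqref{eq:L} is an instance of the classical representation of the solutions of $f_{BC}^2-f_{BB}f_{CC}=\delta$ by two plane curves.

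\section{Gauge invariant 3-forms}\label{sec:gauge}

\begin{defi}[Gauge invariance]
A 3-form is \emph{gauge invariant} if there are vector fields $D_a=\xi_a(x_a)\pd_a$ with $\xi_a\not\equiv0$, one at each vertex of the lattice, such that on every cell
\begin{equation}\label{eq:gauge}
\sum_{k\neq i}D_{ik}S=0,\qquad i=1,\dots,5.
\end{equation}
\end{defi}

\begin{theo}\label{th:gauge}
The conclusion of Theorem~\ref{th:class} holds for every gauge invariant consistent 3-form.
\end{theo}

\begin{proof}
Suppose first that no $\xi_a$ vanishes at $x^0$. Pass to the coordinates $u$ with $D_a=\pd_a$ and $u^0=0$. By~\eqref{eq:gauge}, $S$ is invariant under $u_{ij}\mapsto u_{ij}+t_i+t_j$. Hence $w_A=\pd_a\pd_{a'}S$ depends only on the differences of $U_A,U_B,U_C$. Moreover, on $H$, the symmetric matrix $F=(F_{ij})$ with zero diagonal has zero row sums.

\emph{Step 1: the constant $\delta$.} The adjugate of $F$ is a multiple of the all-ones matrix, so the five principal $4\times4$ minors of $F$ are equal. By Lemma~\ref{lem:hess}, the minor which omits $m$ is the value on $o_m$ of
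\[
\Delta(w_A,w_B,w_C):=w_A^2+w_B^2+w_C^2-2w_Aw_B-2w_Bw_C-2w_Cw_A.
\]
No vertex belongs to all five facets. So this function is a constant $4\delta$, and the constant is the same for all cells.

\emph{Step 2: the triples $z$.} Put $\mu_A:=\frac12(w_A-w_B-w_C)$. Then $\mu_A^2-w_Bw_C=\delta$. In $\Rr_\delta$, the triple
\[
(z_A,z_B,z_C):=(\mu_B-\eps,\ \mu_A+\eps,\ w_C)
\]
has zero sum. Its entries are invertible, since $(\mu_A+\eps)(\mu_A-\eps)=w_Bw_C$. Using also $\mu_A\mu_B+\delta=w_C\mu_C$, one finds that all three ratios are given by
\begin{equation}\label{eq:y}
y_A=\frac{\mu_A+\eps}{w_C}
\end{equation}
and its cyclic images. A change of orientation replaces $w$ by $-w$ and exchanges $B$ and $C$, so it inverts~\eqref{eq:y}. Thus, up to a common factor, $z$ does not depend on the orientation.

\emph{Step 3: a solution of dKP.} Let $\mu_{ij}$ and $y_{ij}$ denote $\mu_A$ and $y_A$ on the facets~\eqref{eq:three}. On $H$ we have
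\[
2\mu_{ij}=F_{ij}F_{45}-F_{i4}F_{j5}-F_{i5}F_{j4}.
\]
The vanishing of the row sums gives $\mu_{ij}+\mu_{ik}=F_{i4}F_{i5}$ for $\{i,j,k\}=\{1,2,3\}$. Let $s_1,s_2,s_3$ be the elementary symmetric functions of $\mu_{12},\mu_{23},\mu_{31}$. Then
\[
\delta=\mu_{12}^2-(\mu_{12}+\mu_{31})(\mu_{12}+\mu_{23})=-s_2,
\]
and therefore
\[
\prod(\mu_{ij}+\eps)=s_3-s_1s_2=-\prod_{i\leq3}F_{i4}F_{i5}.
\]
The product of the three denominators $w_C=F_{i5}F_{j4}$ is $\prod_{i\leq3}F_{i4}F_{i5}$. Hence
\begin{equation}\label{eq:prod}
y_{12}\,y_{23}\,y_{31}=-1\quad\text{on }H,
\end{equation}
and likewise at every vertex of the cell.

The ratios $y_{ij}=-\tau_{i4}\tau_{j5}/(\tau_{i5}\tau_{j4})$ of any solution of dKP satisfy~\eqref{eq:prod} as well. Now take our triples at the reference point. Put $\tau_{45}=\tau_{i5}=1$ for $i\leq3$, and choose $\tau_{i4}$ with $\tau_{i4}/\tau_{j4}=-y_{ij}$. Determine $\tau_{12},\tau_{13},\tau_{23}$ from dKP on $o_3,o_2,o_1$. By the Pfaffian identity, $\tau$ solves dKP on the cell. It has the given ratios on $o_1,o_2,o_3$. By~\eqref{eq:prod} at the vertices $14$ and $15$, it has them on $o_5$ and $o_4$, too. Lemma~\ref{lem:pot}, applied to the group of units of $\Rr_\delta$, yields a solution $\tau^0$ on the whole lattice with these ratios. It is generic by~\eqref{eq:y}.

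\emph{Step 4: the constant $\gamma$.} By~\eqref{eq:prod}, Lemma~\ref{lem:three} applies to $\varphi_{ij}=\log(y_{ij}/y_{ij}^0)$. We obtain
\[
\pd_{a'}\log y_A=\gamma_a(u_a)\,w_A,
\]
with the same $\Rr_\delta$-valued germ $\gamma_a$ for the three facets through $a$. Since $\pd_ay_A=\pd_{a'}y_A$, we have $\gamma_a(u_a)=\gamma_{a'}(u_{a'})$. The diagonals connect all ten vertices of the cell. So all $\gamma_a$ equal one constant $\gamma$, which is the same for all cells.

\emph{Step 5: comparison.} We have shown that $\Ell$ satisfies~\eqref{eq:ode}. For any variable triple with~\eqref{eq:z} one has
\[
\frac{d\log y_A}{z_A}=\frac{d\log y_B}{z_B}=\frac{d\log y_C}{z_C}.
\]
Therefore~\eqref{eq:ode} expresses all partial derivatives of $y_A$ through $y_A$ itself. The 3-forms $\Ell$ and $\Ell_{\delta,\gamma}$ have the same $y_A$ at $u=0$. Hence they have the same functions $y_A$ and $w_A$, and they are equivalent by Lemma~\ref{lem:unique}(b).

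If some $\xi_a$ vanish at $x^0$, apply these steps to a single cell, at a point of $H$ where they do not vanish. With $w_A$ replaced by $D_aD_{a'}\Ell$, the expressions $\frac14\Delta(w)$ and $D_ay_A/(y_Aw_A)$ for $\delta$ and $\gamma$ are meromorphic germs at $x^0$ on each octahedron. They are constant on an open set, hence constant. So $\delta$ and $\gamma$ depend neither on the point nor on the cell.
\end{proof}

\section{The classification on \texorpdfstring{$Q(A_N)$}{Q(A\_N)}}\label{sec:class}

It remains to show that an autonomous consistent 3-form is gauge invariant or degenerate. Put $h_A:=\log(w_B/w_C)$, with the additive constant chosen so that $h_A(x^0)=0$. Then $h_A+h_B+h_C=0$.

\begin{lemma}\label{lem:kappa}
For every consistent 3-form there are germs $\kappa_a(x_a)$, one at each vertex, such that $\pd_{a'}h_A=\kappa_aw_A$ on all octahedra through $a$. The vector fields $\kappa_a\pd_a$ satisfy~\eqref{eq:gauge}. If all $\kappa_a$ vanish identically, then point transformations make all ratios $w_B/w_C$ constant.
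\end{lemma}

\begin{proof}
Let $h_{ij}$ denote $h_A$ on the facets~\eqref{eq:three}. On $H$ we have $w_B/w_C=(F_{i4}/F_{i5})/(F_{j4}/F_{j5})$, so $\sum h_{ij}=0$ there. Lemma~\ref{lem:three} provides $\kappa_{45}$, together with the identity
\begin{equation}\label{eq:hex}
h_{12}+h_{23}+h_{31}=\kappa_{45}\,\pd_{45}S.
\end{equation}
The quotient $\pd_{a'}h_A/w_A$ does not depend on the orientation. By connectedness, it is the same for all octahedra through $a$. Now sum the identities~\eqref{eq:hex} over the four vertices $ik$ with a fixed $i$. Each of the facets $o_m$, $m\neq i$, contributes $h_A+h_B+h_C=0$. This gives~\eqref{eq:gauge}.

Let all $\kappa_a$ vanish. Then $h_A$ does not depend on $x_a,x_{a'}$. So $\beta_b:=\pd_bh_A=-\pd_bh_C$ depends at most on $x_b,x_{b'}$. The vertices $14$ and $25$ have only one common facet, so~\eqref{eq:hex} shows that $\beta_b$ does not depend on $x_{b'}$. It does not depend on the orientation either. Differentiating~\eqref{eq:hex} with respect to $x_{14}$, we see that $\beta_{14}$ is the same on $[1245]$ and $[3145]$. Thus $\beta_b$ is the same for all octahedra through $b$. The required coordinates are given by $d\tilde x_b=\exp(\int\beta_b\,dx_b)\,dx_b$.
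\end{proof}

For a cell, let $X=(x_{ij})$ be the symmetric $5\times5$ matrix of the fields, with zero diagonal. We regard symmetric matrices as bilinear forms on the space $\C^5$ with coordinates $q_1,\dots,q_5$. The following statement will be proved in Appendix~\ref{sec:det}.

\begin{theo}\label{th:det}
Let $\Ell$ be consistent, and let the ratios $w_B/w_C$ be constant on the facets of a cell. Then, after a rescaling of the ten fields, $w_A=w_B=w_C=:\rho_m$ on $o_m$. Moreover, there are a constant symmetric matrix $G$ and a subspace $Y\subset\C^5$ containing $(1,\dots,1)$ such that
\[
H=\{\det(X-G)|_Y=0\},\qquad \rho_m^{-2}=\mathrm{const}\cdot\det(X-G)|_{Y_m},\qquad Y_m:=Y\cap\{q_m=0\}.
\]
\end{theo}

Among these hypersurfaces are the Gram and Cayley-Menger relations for five points in a three-dimensional space of constant curvature. They belong to the Regge actions of tetrahedra, whose behavior under the $2\to3$ move is well known; see, e.g.,~\cite{K}. We will see that the presence of cells of both colors excludes them.

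\begin{proof}[Proof of Theorem~\ref{th:class}]
The identity $\pd_{a'}h_A\equiv0$ is preserved under analytic continuation. Since $\Ell$ is autonomous, either no $\kappa_a$ vanishes identically or all of them do. In the first case $\Ell$ is gauge invariant by Lemma~\ref{lem:kappa}, and Theorem~\ref{th:gauge} applies.

In the second case, Theorem~\ref{th:det} applies to every cell. Put $r:=\dim Y-1$ and $P:=\det(X-G)|_{Y_m}$. Two cells with a common octahedron yield the same polynomial $P$, up to a factor and a rescaling of the variables. We have $\deg P\leq r$, and the part of degree $r$ is $\det X|_{Y_m}$. The formulas below show that this part is non-zero for $r\geq2$. Hence either $r\leq1$ for all cells, and $\Ell$ is degenerate, or all cells have the same $r\in\{2,3,4\}$.

\emph{The case $r=3$ is impossible.} Let $Y_5$ be given by $\sum_{i\leq4}\nu_iq_i=0$, and let $X'$ be the upper left $4\times4$ block of $X$. The cubic part of $P$ is proportional to $\nu^{T}\operatorname{adj}(X')\nu$. The triangle monomial $x_{jk}x_{j\ell}x_{k\ell}$ has the coefficient $2\nu_i^2$, while the star monomials $x_{ij}x_{ik}x_{i\ell}$ do not occur. Thus $P$ contains a triangle but no star. A cell of the other color gives the opposite conclusion.

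\emph{The case $r=2$ is impossible.} The quadratic part of $P$ is the determinant of the binary form $2\sum_{i<j}x_{ij}q_iq_j$ on $Y_m$. Let $\Gamma_m$ be the graph with the edges $ij$ for which $x_{ij}^2$ occurs in $P$. These are the pairs for which $q_i,q_j$ are independent on $Y_m$; in particular, there is at least one.

The restriction of the quadratic part to the three variables of a star has rank at most one. By the change of color, the same holds for triangles. But the restriction to a triangle contained in $\Gamma_m$ would have rank three, since $q_iq_j,q_iq_k,q_jq_k$ would be a basis of binary forms. So $\Gamma_m$ contains no triangle. By the change of color, it contains no star either.

Regard $q_1,\dots,q_5$ as points of the projective plane $\mathbb P(Y^*)$. They are not collinear. Since $\Gamma_m$ has no triangle, at most two lines join $q_m$ to the points different from it. Choose three non-collinear points. A further, different point would have to lie on a side through each of these three vertices, which is impossible. So the indices split into three classes of coinciding points. The graph $\Gamma_m$ is the complete bipartite graph on the two classes not containing $m$. As there are no stars, the partition has the form $(ij|k\ell|p)$.

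Pass through $o_m$ to the cell of the other color with the same directions. Each edge of $\Gamma_m$ is then replaced by the opposite one. For $m=p$ the partition does not change, and for $m=i$ it becomes $(ip|k\ell|j)$. The six passages with $m=1,3,5,1,3,5$ shift a black cell by $-e_1+e_3-e_5+e_1-e_3+e_5=0$. However, with the directions suitably numbered, they give
\[
(12|34|5)\to(15|34|2)\to(15|23|4)\to(45|23|1)\to(45|23|1)\to(45|13|2)\to(25|13|4).
\]
This is a contradiction.

\emph{The case $r=4$.} On a given cell, shift the fields so that $G$ becomes diagonal. On $o_5$ we then have
\[
P=\Delta-2\sum_{i\leq4}G_{ii}\,x_{jk}x_{j\ell}x_{k\ell}+\text{lower terms},\qquad \Delta:=\Delta(x_{12}x_{34},x_{13}x_{24},x_{14}x_{23}),
\]
where $\{i,j,k,\ell\}=\{1,2,3,4\}$. An adjacent cell of the other color gives an analogous expression in shifted variables $x_a+t_a$, with stars in place of triangles. So the cubic part of $P$ also equals $\sum_at_a\pd_a\Delta$ plus a combination of stars. The monomial $x_ax_{a'}^2$ occurs only in $\pd_a\Delta$. Hence all $t_a$ vanish, and then all $G_{ii}$ vanish.

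Consequently, the shifts agree for all cells through a vertex, and after them $G=0$ everywhere. Put $D_a:=x_a\pd_a$. The vector field $\sum_kD_{ik}$ is tangent to $H=\{\det X=0\}$. Therefore $E:=\sum_kD_{ik}S$ vanishes on $H$ to second order. The same vector field annihilates $D_aD_{a'}S=\mathrm{const}\cdot x_ax_{a'}\Delta^{-1/2}$, so $\pd_a\pd_{a'}E=0$. By Lemma~\ref{lem:unique}(a), $E=0$. Thus $\Ell$ is gauge invariant, and Theorem~\ref{th:gauge} completes the proof.
\end{proof}

\section{The cubic lattice \texorpdfstring{$\Z^N$}{Z\^{}N}}\label{sec:cubic}

Forgetting $n_0$ identifies $Q(A_N)$ with $\Z^N$, and the octahedron $[0ijk]$ becomes inscribed in a 3D~cube. The action on a 4D~cube is the difference of the actions on a black and a white cell~\cite{BPS2}. Each of these cells has four vertices outside the other. So, for $\Ell_{\delta,\gamma}$, the fourteen corner equations reduce to one equation for each of the two cells, and they have rank two.

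We now turn to a 3-form which depends on all eight vertices of a cube. We write the discrete Darboux system~\cite{BK} and its $\tau$-function $x$ in the form used by Bobenko and Schief~\cite{BS}:
\begin{equation}\label{eq:M}
M^{ij}_k=M^{ij}-\frac{M^{ik}M^{kj}}{M^{kk}}\quad(k\neq i,j),\qquad x_k=M^{kk}x.
\end{equation}
A shift acts as a Schur complement. Hence $x_I/x$ is the principal minor of $M$ on the set of directions $I$. On a cube with the directions $1,2,3$, put
\[
c:=M^{12}M^{23}M^{31},\qquad c':=M^{21}M^{32}M^{13}.
\]
A solution is \emph{generic} if all $M^{ij}$ are non-zero and $c\neq c'$ on all cubes. Fix such a solution. On each elementary square, fix a branch of $\lambda^{ij}=-\lambda^{ji}:=\log(M^{ij}/M^{ji})$.

With $Q_{ij}:=x_ix_j-xx_{ij}$, $a_0:=xx_{123}$ and $a_i:=x_ix_{jk}$, we have $M^{ij}M^{ji}=Q_{ij}/x^2$ and
\begin{equation}\label{eq:cc}
c+c'=\frac{x(a_0-a_1-a_2-a_3)+2x_1x_2x_3}{x^3},\qquad cc'=\frac{Q_{12}Q_{13}Q_{23}}{x^6}.
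\end{equation}
Since $c\neq c'$, any eight values $x_I$ close to the reference ones come from a nearby $3\times3$ matrix, unique up to conjugation by a diagonal matrix. By~\eqref{eq:M}, this matrix defines $\lambda^{ij}$ on all six faces. Let $\varphi_I$ be the sum $\lambda^{12}+\lambda^{23}+\lambda^{31}$ over the three faces containing the vertex $I$. It is invariant under the conjugation, so it is a function of the eight fields. We define $\ELL$ by
\begin{equation}\label{eq:LD}
x_I\frac{\pd\ELL}{\pd x_I}=(-1)^{|I|}\varphi_I,\qquad I\subset\{1,2,3\},
\end{equation}
and by $\ELL=0$ at the reference solution. The use of the $\lambda^{ij}$ as momenta agrees with~\cite{XFP}, where a Lagrangian on $\Z^3$ is expressed through dilogarithms.

\begin{lemma}\label{lem:closed}
Equations~\eqref{eq:LD} are compatible. The mixed derivatives of $\ELL$ with respect to opposite vertices of the cube do not vanish.
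\end{lemma}

\begin{proof}
Put $\mathcal D:=x^2(c-c')$ and $\Phi_J:=\mathcal D\,x_J\,\pd\varphi_\emptyset/\pd x_J$. We have
\[
d\varphi_\emptyset=d\log\frac c{c'}=\frac{2\,d(c+c')-(c+c')\,d\log(cc')}{c-c'}.
\]
From~\eqref{eq:cc}, and from the invariance of $c/c'$ under a rescaling of the first row of $M$, we obtain
\[
\Phi_{123}=2a_0,\qquad \Phi_{12}=\frac{xx_{12}}{Q_{12}}(a_0+a_3-a_1-a_2),\qquad \Phi_1=-\Phi_{12}-\Phi_{13}-\Phi_{123}.
\]

Let $\pi_I$ be the reflection $x_J\mapsto x_{I\triangle J}$ of the cube. The reflection $\pi_k$ is realized by the principal pivot transform of $M$. Its entries are $M^{ij}_k$, $M^{ik}/M^{kk}$, $-M^{kj}/M^{kk}$ and $1/M^{kk}$, where $i,j\neq k$. These transforms commute, and each of them changes the sign of $\mathcal D$. The $k$-th one replaces $M^{ij}/M^{ji}$ by its value on the opposite face, and changes the signs of the other two such ratios. Thus $\varphi_I=\pi_I\varphi_\emptyset$ up to a constant, and
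\[
(-1)^{|I|}\mathcal D\,x_J\frac{\pd\varphi_I}{\pd x_J}=\pi_I\Phi_{I\triangle J}.
\]
This is symmetric in $I,J$ provided that $\pi_J\Phi_J=\Phi_J$ for all $J$. For $|J|\neq1$, the latter is evident. Under $\pi_1$, the functions $\Phi_{12}$, $\Phi_{13}$, $\Phi_{123}$ increase by
\[
a_0+a_3-a_1-a_2,\qquad a_0+a_2-a_1-a_3,\qquad 2a_1-2a_0,
\]
respectively, and these add up to zero. The second claim follows from $\Phi_{123}\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:darboux}]
The corner equation at the vertex $I$ of a 4D~cube reads
\[
\varphi_I^{123}-\varphi_I^{124}+\varphi_I^{134}-\varphi_I^{234}=0,
\]
where the upper indices specify the four facets through $I$. If the fields come from a $4\times4$ matrix, each of the six squares through $I$ contributes twice, with opposite signs. So all sixteen equations hold.

Conversely, suppose that the equation at $I=\emptyset$ holds. It is a cocycle condition. Hence there are $\lambda^{ij}=-\lambda^{ji}$, close to the reference values, with $\varphi^{ijk}_\emptyset=\lambda^{ij}+\lambda^{jk}+\lambda^{ki}$. Define a matrix close to the reference one by
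\[
M^{ii}=x_i/x,\qquad M^{ij}M^{ji}=Q_{ij}/x^2,\qquad M^{ij}/M^{ji}=e^{\lambda^{ij}}.
\]
Its principal minors of order at most three are the $x_I/x$. The equation at $I=\{1\}$ is then satisfied by $x_{1234}=x\det M$. By Lemma~\ref{lem:closed}, it has no other solution $x_{1234}$ nearby.

So these two equations imply all the others. Their differentials are independent: the first equation involves $x_{234}$ but not $x_{1234}$, and the second one involves $x_{1234}$. Finally, the action on the 4D~cube is constant on its smooth critical set, and it vanishes at the reference solution.
\end{proof}

\section{Conclusion}

Consistent variational systems exist in dimension three, and they are related to hyperbolic ones in a rigid way. On the root lattice, a non-degenerate autonomous system consists of two copies of dKP, or of dKP and its linearization, with one of the two fields eliminated. This accounts for the number of initial data on a 4-ambo-simplex. Two solutions of dKP have $7+7$ free parameters, five of which are gauge transformations not affecting $u$. The remaining nine are what consistency requires, whereas a single copy of dKP, as in~\cite{BPS2}, provides only seven.

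Autonomy was used only to exclude that $\kappa_a$ vanishes identically at some vertices but not at all of them. This mixed case, the coefficients of the degenerate 3-forms, and the classification of consistent 3-forms depending on all eight vertices of a cube are left open.

\appendix

\section{Proof of Lemma~\ref{lem:pot}}\label{sec:potential}

Identify $Q(A_N)$ with $\Z^N$ by forgetting $n_0$, and put $\nabla_i:=T_i-1$, where $T_i$ is the shift. On the octahedra $[0ijk]$, the data prescribe the differences $\nabla_i\nabla_jv-\nabla_i\nabla_kv$.

A 4D~cube contains a black and a white cell with a common octahedron. On this octahedron, the difference of their potentials has equal diagonal sums. It is therefore of the form $t+t_i+t_j$, and extends to either cell in this form. Hence every 4D~cube has a potential.

For each $n$, choose $s_{ij}=s_{ji}$, $i\neq j$, such that the differences $s_{ij}-s_{ik}$ have the prescribed values. This is possible. Indeed, in the graph of pairs $ij$, joined if they share an index, all cycles are generated by triangles, and a triangle involves at most four directions.

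Let $v'$ be a potential on a 4D~cube based at $n$. For the directions of this cube, $s_{ij}-\nabla_i\nabla_jv'$ does not depend on $i,j$ at the point $n$. At $n+e_k$, it equals an element $c_k$ which does not depend on $i,j\neq k$. Therefore
\[
b_{jk}:=\nabla_ks_{ij}-\nabla_js_{ik}=c_k-c_j
\]
does not depend on $i$, and $b_{jk}+b_{k\ell}+b_{\ell j}=0$. The definition, with a common index $i$, also gives $\nabla_\ell b_{jk}+\nabla_jb_{k\ell}+\nabla_kb_{\ell j}=0$. So $T_\ell b_{jk}+T_jb_{k\ell}+T_kb_{\ell j}=0$.

Assign $b_{jk}(n)$ to the edge from $n+e_j$ to $n+e_k$. We have obtained a 1-cochain on each layer $n_1+\dots+n_N=\mathrm{const}$ which is closed on all triangles. The layer is a copy of $Q(A_{N-1})$, and these triangles are its 2-cells. Hence $b_{jk}=(T_k-T_j)g$ for some function $g$.

After replacing $s_{ij}$ by $s_{ij}-g$, the expression $\nabla_ks_{ij}$ is symmetric in its three distinct indices. We can then solve $\nabla_jp_i=s_{ij}$ for $j\neq i$, and afterwards $\nabla_iv=p_i$. The function $v$ is a potential on all octahedra containing the direction $0$. Any other octahedron is a facet of a black cell whose other four facets contain this direction. Since the three differences $V_B-V_C$ at a vertex of a cell add up to zero, $v$ is a potential on this facet, too.\qed

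\section{Proof of Theorem~\ref{th:det}}\label{sec:det}

Rescale the fields so that all $F_a$ equal $1$ at $x^0$. Then $w_A=w_B=w_C=\rho_m$ on $o_m$. On $H$, this means $F_{ij}F_{k\ell}=F_{ik}F_{j\ell}$ for distinct indices. So $t:=F_{k\ell}/(F_{k5}F_{\ell5})$ does not depend on $k,\ell\leq4$. Setting $q_k:=tF_{k5}$ and $q_5:=1$, we get $tF_{ij}=q_iq_j$. Hence
\begin{equation}\label{eq:conormal}
q^T\,dX\,q=0\quad\text{on }H.
\end{equation}

\emph{Step 1: a Lagrangian cone.} Consider the pairs $(x,q)$, where $x\in H$ and $q$ is now allowed to be rescaled. Map them to $(q,p):=(q,Xq)\in\C^{10}$. By~\eqref{eq:conormal}, the form $q\cdot dp-p\cdot dq$ pulls back to zero, so the rank of this map is at most five.

The linear forms $\eta_i:=(dp-X\,dq)_i$ pull back to $(dX\,q)_i$. These are five independent forms on the space of fields, and the conormal of $H$ is $\sum q_i(dX\,q)_i$. So $\eta_1,\dots,\eta_4,dq_5$ remain independent, and the rank equals five. The image is a germ of a smooth cone $\Lambda$, Lagrangian with respect to $\Omega=\sum dq_i\wedge dp_i$. On its tangent space, $\sum q_i\eta_i=0$.

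\emph{Step 2: an equation of $H$.} For every $x$ near $x^0$, not necessarily in $H$, the implicit function theorem gives a unique $(q,p)\in\Lambda$ with $q_5=1$ and $p_k=(Xq)_k$ for $k\leq4$. Put
\[
\Psi(x):=\tfrac12\,q\cdot(Xq-p).
\]
Then $\Psi=0$ on $H$. Since $q\cdot dp=p\cdot dq$ on $\Lambda$, we have $d\Psi=\sum_{i<j}q_iq_j\,dx_{ij}$. For $k,\ell\leq4$, we abbreviate $\pd_k:=\pd/\pd x_{k5}$ and keep $\pd_{k\ell}=\pd/\pd x_{k\ell}$. Thus $\pd_k\Psi=q_k$ and $\pd_{k\ell}\Psi=q_kq_\ell$. The function $\rho:=\rho_5$ is annihilated by all $\pd_k$.

\emph{Step 3: the functions $g_{k\ell}:=\rho\,\pd_k\pd_\ell\Psi-\pd_{k\ell}\rho$, $k\neq\ell$, are divisible by $\Psi^2$.} Subtract a constant from $S$, so that $S$ is divisible by $\Psi^2$. Put $Z:=S\log\Psi$, and let $\equiv$ denote equality modulo holomorphic germs. Then
\[
\pd_{12}\pd_{34}Z\equiv\rho\log\Psi,\qquad \pd_{12}\pd_3Z\equiv\rho_4\log\Psi.
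\]
Since $\pd_4\rho_4=0$, and $\rho_4q_4=\rho$ on $H$, the second formula gives $\pd_{12}\pd_3\pd_4Z\equiv\rho/\Psi$. It follows that
\[
0\equiv\pd_3\pd_4(\rho\log\Psi)-\pd_{34}(\rho/\Psi)=g_{34}/\Psi.
\]
By symmetry, all $g_{k\ell}$ are divisible by $\Psi$.

No octahedron contains all four vertices $x_{k5}$. Hence $\pd_1\pd_2\pd_3\pd_4S=0$, and the function $E:=\pd_1\pd_2\pd_3\pd_4Z+\rho/\Psi^2$ is meromorphic, with poles at most on $H$. We have
\[
\pd_{12}E\equiv\pd_1\pd_2(\rho/\Psi)+\pd_{12}(\rho/\Psi^2)=-g_{12}/\Psi^2.
\]
The right-hand side has at most a simple pole. If $E$ had a pole on $H$, then $\pd_{12}E$ would have a pole of order at least two. So $E$ is holomorphic, and $\Psi^2$ divides $g_{12}$. The same holds for the other pairs. Consequently, on $H$,
\begin{equation}\label{eq:psi}
\pd_k\pd_\ell\Psi=\pd_{k\ell}\log\rho,\qquad \pd_j\pd_k\pd_\ell\Psi=0\qquad(j,k,\ell\leq4,\ k\neq\ell).
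\end{equation}

\emph{Step 4: the cone is linear.} The second fundamental form of the Lagrangian manifold $\Lambda$ is the polarization of the cubic form $\mathcal C(\dot\zeta):=\Omega(\dot\zeta,\ddot\zeta)$, where $\zeta$ is a curve in $\Lambda$. As $\Lambda$ is a cone, the radial direction lies in its kernel. So $\mathcal C$ is a polynomial in $\eta_1,\dots,\eta_4$.

Fix $x\in H$, with the matrix $X$, and consider the curve $\zeta(t)$ obtained from Step~2 by replacing $x_{k5}$ with $x_{k5}+t\eta_k$. In the linear symplectic coordinates $(q,p-Xq)$ it satisfies $q_5=1$, $q_k=\pd_k\Psi$ and $(p-Xq)_k=t\eta_k$. Therefore
\[
\mathcal C=-\sum_{j,k,\ell\leq4}\pd_j\pd_k\pd_\ell\Psi\;\eta_j\eta_k\eta_\ell.
\]
By~\eqref{eq:psi}, $\mathcal C$ is a linear combination of the cubes $\eta_i^3$ with $i\neq5$. The index $5$ can be replaced by any other one. The five cubes are linearly independent, because $\eta_5=-\sum_{k\leq4}q_k\eta_k$ with all $q_k\neq0$. Hence $\mathcal C=0$, and $\Lambda$ is an open part of a Lagrangian subspace. Such a subspace has the form
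\[
\{(q,p):q\in Y,\ p-Gq\in Y^\perp\},
\]
with a symmetric matrix $G$ and a subspace $Y$. The latter contains $q(x^0)=(1,\dots,1)$.

\emph{Step 5: the determinants.} The independence of $\eta_1,\dots,\eta_4,dq_5$ on $\Lambda$ means that the form $K:=(X-G)|_{Y_5}$ is non-degenerate. The vector $q$ of Step~2 is the critical point of $\frac12q^T(X-G)q$ on $Y\cap\{q_5=1\}$, and $\Psi$ is the critical value. In suitable bases, Schur's formula gives
\[
2\Psi=\frac{\det(X-G)|_Y}{\det K}.
\]
This proves the claim about $H$. Furthermore, regarding $q_k,q_\ell$ as linear forms on $Y_5$, we have
\[
\pd_k\pd_\ell\Psi=-K^{-1}(q_k,q_\ell)=-\tfrac12\,\pd_{k\ell}\log\det K.
\]
By~\eqref{eq:psi}, all partial derivatives of $\rho^2\det K$ vanish on $H$. This function depends only on the six fields of $o_5$, so it is constant. The same argument, with the same $Y$ and $G$, applies to the other facets.\qed

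\end{document}
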